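\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\dm}{\,d\boldsymbol{m}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{When is the sum of superoptimal singular values attained?}
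\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B35; Secondary 30E10, 46E40}
\keywords{Hankel operators, Toeplitz operators, superoptimal approximation, dual extremal functions}

\begin{abstract}
Let $t_0\ge t_1\ge\dots$ be the superoptimal singular values of a bounded matrix function $\Phi$, and let $\sigma_k(\Phi)$ be the supremum of $|\int_\T\trace(\Phi\Psi)\dm|$ over the functions $\Psi$ of rank at most $k$ in the unit ball of $H^1_0$. Peller observed that $\sigma_k(\Phi)\le t_0+\dots+t_{k-1}$, and Condori studied the case of equality assuming that the supremum is attained. We characterize attainment of the sum for every $k$, without admissibility. We prove that equality forces attainment whenever $\|H_\Phi\|_\e<\|H_\Phi\|/\sqrt2$, and that $1/\sqrt2$ is optimal. For admissible $\Phi$ with $t_{k-1}>0$, equality is decided by the index of a scalar Toeplitz operator. Given the numbers $t_j$, we find all possible values of $\sigma_k(\Phi)$ and of the smallest rank at which the full sum is attained. Finally, we give a dual formula that recovers the sum exactly for every admissible function.
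\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be a bounded function on the unit circle $\T$ with values in the space $\M_{m,n}$ of $m\times n$ matrices. Nehari's problem asks for a function $Q\in H^\infty(\M_{m,n})$ that minimizes $\|\Phi-Q\|_{L^\infty}$. For matrix functions there are usually many solutions, and one selects among them by minimizing the remaining singular values of the error in turn.

Throughout, $N=\min\{m,n\}$. The singular values of a matrix $A$ are $s_0(A)\ge s_1(A)\ge\dots$, its operator norm is $\|A\|=s_0(A)$, and its trace norm is $\|A\|_{\bS_1}=\sum_js_j(A)$. Norms in $L^p(\M_{m,n})$ are built from the operator norm. Relations between functions on $\T$ hold almost everywhere with respect to normalized Lebesgue measure $\boldsymbol m$.

\subsection{Superoptimal approximation}

\begin{definition}
Put $\Omega_{-1}=H^\infty(\M_{m,n})$. If $\Omega_{j-1}$ is non-empty, let
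\[ t_j=t_j(\Phi)=\inf_{Q\in\Omega_{j-1}}\ \esssup_{\zeta\in\T}s_j\big((\Phi-Q)(\zeta)\big), \]
and let $\Omega_j$ be the set of minimizers. The $t_j$ are the \emph{superoptimal singular values} of $\Phi$, and the elements of $\Omega_{N-1}$ are its \emph{superoptimal approximants}. If $0\in\Omega_{N-1}$, then $\Phi$ is \emph{very badly approximable}. We write
\[ \tau_k=t_0+\dots+t_{k-1}. \]
\end{definition}

Let $\pP_+$ and $\pP_-$ be the orthogonal projections of $L^2$ onto $H^2$ and $H^2_-=L^2\ominus H^2$. The Hankel and Toeplitz operators with symbol $\Phi$ act on $H^2(\C^n)$ by $H_\Phi f=\pP_-\Phi f$ and $T_\Phi f=\pP_+\Phi f$. The function $\Phi$ is \emph{admissible} if the essential norm $\|H_\Phi\|_\e$ is smaller than every non-zero $t_j$. This is the case for all $\Phi\in H^\infty+C$. An admissible function has a unique superoptimal approximant $Q$, and $s_j(\Phi-Q)=t_j$ on $\T$; see \cite{PY1}, \cite{PT1} and \cite[Ch.~14]{Pe1}. We denote by $r$ the number of non-zero $t_j$.

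\subsection{The extremal problem and earlier work}

For $\Psi\in H^1_0(\M_{n,m})$, set
\[ \langle\Phi,\Psi\rangle=\int_\T\trace(\Phi\Psi)\dm,\qquad \nu_j(\Psi)=\int_\T s_j(\Psi)\dm. \]
The pairing does not change when an $H^\infty$ function is added to $\Phi$.

\begin{definition}
For $1\le k\le N$, let $\cA_k$ be the set of $\Psi\in H^1_0(\M_{n,m})$ with $\|\Psi\|_{L^1}\le1$ and $\rank\Psi\le k$. Put
\[ \sigma_k(\Phi)=\sup_{\Psi\in\cA_k}|\langle\Phi,\Psi\rangle|. \]
A function $\Psi\in\cA_k$ is \emph{$k$-extremal} if $\langle\Phi,\Psi\rangle=\sigma_k(\Phi)$.
\end{definition}

Suppose that $Q\in\Omega_{k-1}$ and $\rank\Psi\le k$. Von Neumann's trace inequality, applied to $\Phi-Q$ and $\Psi$, gives
\begin{equation}\label{vN}
|\langle\Phi,\Psi\rangle|\le t_0\nu_0(\Psi)+\dots+t_{k-1}\nu_{k-1}(\Psi).
\end{equation}
This yields Peller's inequality \cite[Theorem 1.3]{C}:
\begin{equation}\label{Peller}
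\sigma_k(\Phi)\le\tau_k.
\end{equation}
Condori \cite{C} showed that \eqref{Peller} can be strict and raised three questions.
\begin{enumerate}
\item Which functions have a $k$-extremal function?
\item When is a best approximant in $L^\infty(\bS_1)$ superoptimal?
\item When does equality hold in \eqref{Peller}?
\end{enumerate}
His main theorem concerns the number
\[ \kappa(\Phi)=\min\{k:\ \langle\Phi,\Psi\rangle=\tau_N\text{ for some }\Psi\in\cA_k\}, \]
where $\min\emptyset=\infty$. He says that $\Phi$ has \emph{order} $k$ if $k$ is the least integer such that $\sigma_k(\Phi)=\sigma_N(\Phi)$ and a $k$-extremal function exists. For admissible very badly approximable square $\Phi$, he proves that $\kappa(\Phi)=k$ if and only if $\Phi$ has order $k$, $t_j=0$ for $j\ge k$, and $\sigma_k(\Phi)=\tau_k$ \cite[Theorem 4.13]{C}. This does not say when the extremal function exists, when the equality holds, or what $k$ can be. When $\Phi$ is also unitary-valued, he shows that a function attaining the sum has the form $zh^2\Theta$, with $h$ outer and $\Theta$ a finite Blaschke--Potapov product \cite[Theorem 5.1]{C}.

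Extremal functions for $k=1$ were studied by Peller \cite{Pe2}. The notion of order is modelled on the $L^p$ theory of Baratchart, Nazarov and Peller \cite{BNP}. We know of no later progress on the three questions; see \cite[\S2]{CLY} for a recent survey of the subject.

\subsection{What is proved here?}

We work with rectangular functions and arbitrary $k$. Section \ref{prelim} collects the tools.

In Section \ref{existence} we show that a $k$-extremal function exists whenever $\|H_\Phi\|_\e<\|H_\Phi\|/k$, and that $1/k$ is optimal. For $\Phi\in H^\infty+C$ this settles question 1, and we also settle question 2 for this class. An example shows that the partial answer to question 2 in \cite[Theorem 4.7]{C} is incorrect as stated.

Section \ref{equality} contains the main result, Theorem \ref{main}. Assuming only that $\Omega_{k-1}\ne\emptyset$, it characterizes the functions $\Phi$ for which $\tau_k$ is attained on $\cA_k$, and it describes every $\Psi$ that attains it. It also shows that equality in \eqref{Peller} forces attainment as soon as
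\begin{equation}\label{threshold}
\|H_\Phi\|_\e<\max\Big\{\frac{\tau_k}{k},\ \frac{t_0}{\sqrt2}\Big\}.
\end{equation}
This covers every $k$ if $\Phi\in H^\infty+C$, and every $k\le r$ if $\Phi$ is admissible. In the latter range, question 3 reduces to the index of a scalar Toeplitz operator (Theorem \ref{index}). Both terms in \eqref{threshold} are sharp. In particular, admissibility alone does not force attainment when $k>r$.

One might expect $\kappa(\Phi)$ to be either $r$ or $\infty$. In Section \ref{order} we show that, for any prescribed superoptimal singular values with $r\ge2$, it can be any integer from $r$ to $N$.

In Section \ref{formula} we replace \eqref{Peller} by an identity valid for all admissible functions. It gives a dual description of admissibility and of the smallest non-zero $t_j$, a problem raised in \cite[\S1.1]{C}. We also prove that, when $k\ge2$ and $t_1>0$, the possible values of $\sigma_k$ for admissible functions with given $t_j$ fill exactly the interval $(t_0,\tau_k]$.

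Two things are not achieved. For $k>r$, our criterion involves an analytic matrix completion and not just a scalar index. Also, we do not determine the best threshold in \eqref{threshold} separately for each sequence $(t_j)$.

\section{Polar parts and thematic factorizations}\label{prelim}

\subsection{Polar parts}

Let $A=\sum_js_j(A)y_jx_j^*$ be a singular value decomposition of $A\in\M_{m,n}$, and let $p=\min\{k,\rank A\}$. We call
\[ Y=\sum_{j<p}y_jx_j^* \]
a \emph{$k$-polar part} of $A$. It is unique if $s_{k-1}(A)>s_k(A)$. It is also unique if $\rank A\le k$, and then it is the partial isometry in the polar decomposition of $A$, which we call the \emph{polar factor}. For matrix functions these terms are understood pointwise.

We use the following elementary observation twice.
\begin{itemize}
\item[$(*)$] If $x_0,\dots,x_{p-1}$ are orthonormal and $\|Ax_j\|\ge s_j(A)$ for $j<p$, then $A^*Ax_j=s_j(A)^2x_j$ for $j<p$.
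\end{itemize}
Indeed, $x_0$ is a maximizing vector of $A$, then $x_1$ is a maximizing vector of the restriction of $A$ to $x_0^\perp$, and so on.

\begin{lemma}\label{matrix}
Let $\Theta\in\M_{n,m}$ be a contraction of rank at most $k$. Then $\trace(A\Theta)=\sum_{j<k}s_j(A)$ if and only if $\Theta Y=Y^*Y$ for some $k$-polar part $Y$ of $A$. In this case $\Theta^*Y^*=YY^*$, and $\Theta=Y^*$ if $\rank A\ge k$.
\end{lemma}

\begin{proof}
The identity $\Theta Y=Y^*Y$ means that $\Theta y_j=x_j$ for $j<p$. Since $\Theta$ is a contraction, it implies $\Theta^*x_j=y_j$. If $p=k$, the $x_j$ span the range of $\Theta$, and so $\Theta=Y^*$. Whether or not $p=k$, the formula for the trace follows.

Conversely, assume that formula. Let $\Pi$ be an orthogonal projection of rank $k$ with $\Pi\Theta=\Theta$, and take a singular value decomposition $A\Pi=\sum_{j<k}s_j'y_jx_j^*$ with $\Pi x_j=x_j$. Then $s_j'\le s_j(A)$ and $\trace(A\Theta)=\sum_{j<k}s_j'x_j^*\Theta y_j$. Hence $s_j'=s_j(A)$ and $\Theta y_j=x_j$ for $j<p$. By $(*)$, these $p$ pairs begin a singular value decomposition of $A$.
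\end{proof}

\subsection{Known facts}

We have (see \cite{Pe1} and \cite[\S\S2--3]{C})
\begin{gather*}
\sigma_1(\Phi)=t_0=\|H_\Phi\|,\qquad \sigma_N(\Phi)=\dist_{L^\infty(\bS_1)}(\Phi,H^\infty),\\
\|H_\Phi\|_\e=\dist_{L^\infty}(\Phi,H^\infty+C)=\lim_{L\to\infty}\|H_{z^L\Phi}\|,
\end{gather*}
and the distance in $L^\infty(\bS_1)$ is attained. Every non-zero $\Psi\in H^1_0(\M_{n,m})$ can be written as
\begin{equation}\label{factor}
\Psi=zh^2\Theta,\qquad h\in H^2\text{ outer},\quad |h|^2=\|\Psi\|,\quad \Theta\in H^\infty,\quad\|\Theta\|=1\text{ on }\T.
\end{equation}

\smallskip\noindent\textbf{Fact A.} \emph{If $u$ is a scalar unimodular function, $\|H_u\|_\e<1$ and $\ker T_u\ne\{0\}$, then $T_u$ is surjective and Fredholm.}

\smallskip
Indeed, $T_u^*T_u=I-H_u^*H_u$ is Fredholm, and $T_u$ has dense range by Coburn's lemma. The next fact is due to Peller and Young \cite{PY1} and Peller and Treil \cite{PT1}; see \cite[Ch.~14]{Pe1}.

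\smallskip\noindent\textbf{Fact B.} \emph{Let $N\ge2$ and $\|H_\Phi\|_\e<\|H_\Phi\|$. There exist}
\begin{itemize}
\item \emph{a function $u_0=\bar z\bar\vartheta\bar h_0/h_0$, with $\vartheta$ inner and $h_0\in H^2$ outer;}
\item \emph{unitary-valued functions $V=(v\ \ \overline X)$ and $W^t=(w\ \ \overline Z)$, where $v,w$ are $H^\infty$ columns and $X,Z$ are $H^\infty$ functions with left inverses in $H^\infty$;}
\item \emph{a function $\Phi_1\in L^\infty(\M_{m-1,n-1})$ with $\|H_{\Phi_1}\|_\e\le\|H_\Phi\|_\e$,}
\end{itemize}
\emph{such that the errors $\Phi-Q$, $Q\in\Omega_0$, are exactly the functions}
\begin{equation}\label{thematic}
W^*\begin{pmatrix}t_0u_0&0\\0&\Phi_1-Q_1\end{pmatrix}V^*,\qquad Q_1\in H^\infty,\quad\|\Phi_1-Q_1\|_{L^\infty}\le t_0.
\end{equation}
\emph{Consequently, for $j\ge1$, $t_j(\Phi)=t_{j-1}(\Phi_1)$, and $\Omega_j(\Phi)$ is non-empty if and only if $\Omega_{j-1}(\Phi_1)$ is.}

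\subsection{Tools for the examples}

The following is a form of the sufficient condition of Peller and Treil \cite{PT2}. We include a short proof.

\begin{lemma}\label{vba}
Let $E\in L^\infty(\M_{m,n})$ have constant singular values $s_0\ge s_1\ge\dots$, exactly $r$ of them non-zero. Let $f_0,\dots,f_{r-1}\in\ker T_E$. Suppose that almost every $E(\zeta)$ has a singular value decomposition with
\[ \spn\{x_0,\dots,x_j\}=\spn\{f_0(\zeta),\dots,f_j(\zeta)\}\quad\text{for all }j<r. \]
Then $E$ is very badly approximable and $t_j(E)=s_j$.
\end{lemma}

\begin{proof}
We prove by induction on $j<r$ that $0\in\Omega_j$ and that every $Q\in\Omega_j$ annihilates $f_0,\dots,f_j$. Let $Q\in\Omega_{j-1}$, let $c=\esssup s_j(E-Q)$, and let $\Pi$ be the pointwise orthogonal projection onto $\spn\{f_0,\dots,f_{j-1}\}$. By the induction hypothesis and $(*)$, we have pointwise
\[ \|(E-Q)f_j\|^2\le\|E\Pi f_j\|^2+c^2\|(I-\Pi)f_j\|^2. \]
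The same expression with $s_j$ in place of $c$ equals $\|Ef_j\|^2$. Since $Ef_j\in H^2_-$,
\[ \|Qf_j\|_2^2=\|(E-Q)f_j\|_2^2-\|Ef_j\|_2^2\le(c^2-s_j^2)\|(I-\Pi)f_j\|_2^2. \]
Thus $c\ge s_j$, and equality forces $Qf_j=0$. For $j\ge r$ it is clear that $0\in\Omega_j$.
\end{proof}

For $\lambda$ in the unit disk $\D$, let $b_\lambda$ be the Blaschke factor and $p_\lambda$ the Poisson kernel at $\lambda$. Then $b_\lambda p_\lambda$ is a unit vector of $H^1_0$. We fix a Blaschke product $B$ whose zeros accumulate at both $1$ and $-1$. If $B(\lambda)=0$, then $Bp_\lambda$ is also a unit vector of $H^1_0$. The standard basis vectors are $e_1,e_2,\dots$.

\section{Existence of $k$-extremal functions and approximation in the trace norm}\label{existence}

In Sections \ref{existence}--\ref{order} we assume that $\Phi\notin H^\infty$. Since $z\cA_k\subset\cA_k$, the sequence $\sigma_k(z^L\Phi)$ is non-increasing in $L$. Put
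\[ \sigma_k^\e(\Phi)=\lim_{L\to\infty}\sigma_k(z^L\Phi). \]
The inequality $\sigma_k(z^L\Phi)\le k\|H_{z^L\Phi}\|$ gives
\begin{equation}\label{ess}
\sigma_k^\e(\Phi)\le k\|H_\Phi\|_\e.
\end{equation}
The next proof uses analytic functions that peak on small sets, a classical device (compare \cite[Ch.~V]{G}).

\begin{thm}\label{exist}
If $\sigma_k^\e(\Phi)<\sigma_k(\Phi)$, then $\Phi$ has a $k$-extremal function. In particular, this holds if $\|H_\Phi\|_\e<\|H_\Phi\|/k$, and so for every $k$ if $\Phi\in H^\infty+C$.
\end{thm}

\begin{proof}
Let $\sigma=\sigma_k(\Phi)$. Choose $\Psi_j\in\cA_k$ of norm $1$ with $\re\langle\Phi,\Psi_j\rangle\ge\sigma-j^{-2}$, and put $\rho_j=\|\Psi_j(\cdot)\|$. Let $g$ be a scalar function in the unit ball of $H^\infty$. The function $(1-g/j)\Psi_j$ has rank at most $k$, and $|1-x|\le1-\re x+|x|^2/2$ for $x\in\C$. Therefore
\[ \re\langle\Phi,(1-g/j)\Psi_j\rangle\le\sigma-\frac{\sigma}{j}\int\rho_j\re g\dm+\frac{\sigma}{2j^2}, \]
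and so
\begin{equation}\label{variation}
\sigma\int\rho_j\re g\dm\le\re\langle\Phi,g\Psi_j\rangle+\frac{1+\sigma}{j}.
\end{equation}

We claim that the $\rho_j$ are uniformly integrable. If not, then along a subsequence there are sets $A_j$ with $\delta_j=\boldsymbol m(A_j)\to0$ and $\int_{A_j}\rho_j\dm\ge\eta>0$. Fix $L$ and $\alpha\in(0,1)$ such that
\[ \sigma':=\sigma_k(z^L\Phi)<c\sigma,\qquad\text{where }c=\cos(\alpha\pi/2). \]
Define
\[ F_j(\lambda)=\delta_j^{-1/2}\int_{A_j}\frac{\zeta+\lambda}{\zeta-\lambda}\dm(\zeta),\qquad g_j=\frac{F_j^\alpha}{1+F_j^\alpha}. \]
As $\re F_j>0$, we have $|g_j|\le1$ and $\re g_j\ge c|g_j|$. On $A_j$ we have $|F_j|\ge1$, so $|g_j|\ge1/2$ there. Also, $c\|g_j\|_{L^1}\le g_j(0)\to0$. Hence $g_j=q_j+z^Lg_j'$, where $g_j'\in H^\infty$ and the Taylor polynomials $q_j$ tend to zero uniformly. It follows that
\[ |\langle\Phi,g_j\Psi_j\rangle|\le\sigma'\int|g_j|\rho_j\dm+o(1). \]
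Now \eqref{variation} gives $(c\sigma-\sigma')\int|g_j|\rho_j\dm\le o(1)$. This is impossible, since the integral is at least $\eta/2$. The claim is proved.

By the Dunford--Pettis theorem, a subsequence of $\Psi_j$ converges weakly in $L^1$ to some $\Psi$ in the unit ball of $H^1_0$, and $\re\langle\Phi,\Psi\rangle=\sigma$. The subsequence also converges pointwise in $\D$. So the minors of $\Psi$ of order $k+1$ vanish in $\D$, and hence on $\T$. Thus $\Psi$ is $k$-extremal. The last sentence of the theorem follows from \eqref{ess} and $\sigma_k(\Phi)\ge\|H_\Phi\|$.
\end{proof}

\begin{ex}\label{bump}
The constant $1/k$ cannot be increased. Let $\eta:\T\to[0,1]$ be continuous, with $\eta(1)=1$ and support in the arc $|\arg\zeta|\le1$. Put $\varphi(\zeta)=\eta(-\zeta)\overline{B(\zeta)}$, and consider the $k\times k$ function
\[ \Phi=\eta\bar b_\lambda e_1e_1^*+k^{-1}\varphi I. \]
Then $\|H_\Phi\|_\e\le1/k$. Testing against $b_\lambda p_\lambda e_1e_1^*$ shows that $\|H_\Phi\|\to1$ as $\lambda\to1$. Testing against $Bp_\mu I$, where $B(\mu)=0$ and $\mu\to-1$, gives $\sigma_k(\Phi)=1=\|\Phi\|_{L^\infty(\bS_1)}$. A $k$-extremal function would have to vanish on the arcs where $\Phi=0$, so there is none.
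\end{ex}

The scalar uniqueness argument of \cite[Ch.~IV]{G} carries over to the trace norm.

\begin{thm}\label{unique}
If $\Phi$ has an $N$-extremal function, for instance if $\Phi\in H^\infty+C$, then $\Phi$ has a unique best approximant in $H^\infty$ under the $L^\infty(\bS_1)$-norm. If $\Phi$ is also admissible, this approximant is superoptimal if and only if $\sigma_N(\Phi)=\tau_N$.
\end{thm}

\begin{proof}
Let $\Psi$ be $N$-extremal and $\rho=\|\Psi(\cdot)\|$, so that $\rho>0$. Let $E$ be the error of a best approximant. Then
\[ \sigma_N(\Phi)=\int\trace(E\Psi)\dm\le\int\rho\|E\|_{\bS_1}\dm\le\sigma_N(\Phi), \]
and hence $\trace(E\Psi)=\rho\|E\|_{\bS_1}$. By Lemma \ref{matrix}, $\Psi E=\rho(E^*E)^{1/2}$ and $\Psi^*\Psi E=\rho^2E$. If $E'$ is another such error, then $\Psi(E-E')$ is self-adjoint and lies in $H^1_0$, so it vanishes. Thus $\rho^2(E-E')=0$ and $E=E'$. For the last assertion, note that the superoptimal error of an admissible function has $L^\infty(\bS_1)$-norm $\tau_N$.
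\end{proof}

\begin{ex}\label{counter}
According to \cite[Theorem 4.7]{C}, if $\Phi$ is admissible of order $k$, then a best $L^\infty(\bS_1)$ approximant whose error has constant singular values is superoptimal. The function of \cite[Example 5.4]{C} is a counterexample. Let
\[ U=\frac1{\sqrt2}\begin{pmatrix}\bar z&\bar z^2\\-1&\bar z\end{pmatrix},\qquad Q=\begin{pmatrix}0&0\\-\sqrt2&0\end{pmatrix}. \]
Lemma \ref{vba}, with $f_0=e_2$ and $f_1=e_1+ze_2$, shows that $U$ is very badly approximable and $t_0=t_1=1$. The singular values of $U-Q$ are $\sqrt2$ and $0$, while $\langle U,zI\rangle=\sqrt2$. Thus $\sigma_2(U)=\sqrt2>\sigma_1(U)$, and $U$ has order $2$, a point left open in \cite{C}. Moreover, $Q$ is the best $L^\infty(\bS_1)$ approximant, although it is not superoptimal.

The proof in \cite{C} uses the inequality $\tau_k\le\sum_{j<k}\esssup s_j(\Phi-Q)$, which does not follow from lexicographic minimality. The statement of \cite[Theorem 4.13]{C} is not affected.
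\end{ex}

\section{When is Peller's inequality an equality?}\label{equality}

Inequality \eqref{ess} weakens as $k$ grows. The next lemma shows that, in the case of equality in \eqref{Peller}, there is a bound independent of $k$. Its last step adapts the argument by which Peller and Treil \cite{PT1} obtained the left inverses in Fact B.

\begin{lemma}\label{sqrt2}
If $\Omega_{k-1}\ne\emptyset$ and $\sigma_k^\e(\Phi)=\tau_k$, then $\|H_\Phi\|_\e\ge\max\{\tau_k/k,\ t_0/\sqrt2\}$.
\end{lemma}

\begin{proof}
The first bound is \eqref{ess}. For the second, we may assume that $\beta=\|H_\Phi\|_\e/t_0<1$. Then $\tau_k<kt_0$, so $k\ge2$ and $\delta=t_0-t_{k-1}>0$. Let $Q\in\Omega_{k-1}$, and write $E=\Phi-Q$ in the form \eqref{thematic}. With $y=u_0\bar w$, we have
\begin{equation}\label{top}
Ev=t_0y,\qquad E^tw=t_0u_0\bar v,\qquad w^tEv=t_0u_0.
\end{equation}
The singular values of $E-\delta yv^*$ are those of $E$, with one copy of $t_0$ replaced by $t_{k-1}$. The $k$ largest therefore have sum at most $\tau_k-\delta$. Hence, for $\Psi\in\cA_k$,
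\begin{equation}\label{defect}
\re\langle\Phi,\Psi\rangle\le\tau_k-\delta+\delta\re\int v^*\Psi y\dm.
\end{equation}

Choose $\Psi_L\in\cA_k$ of norm $1$ with $\re\langle\Phi,z^{2L}\Psi_L\rangle\to\tau_k$. By \eqref{factor}, $z^{2L}\Psi_L=z\phi_L^2\Theta_L$, where $\Theta_L$ is in the unit ball of $H^\infty$ and $\phi_L$ is a unit vector of $z^LH^2$. In particular, $\phi_L\to0$ weakly. Consider the unit vectors
\[ a_L=\phi_Ly\in L^2(\C^m),\qquad c_L=\bar z\bar\phi_Lv\in L^2(\C^n). \]
By \eqref{defect}, $\re(\Theta_La_L,c_L)\to1$, and so $\|\Theta_La_L-c_L\|_2\to0$. Since $\pP_-\Theta_La_L=\pP_-\Theta_L\pP_-a_L$, and $t_0\pP_-a_L=H_\Phi(\phi_Lv)$ by \eqref{top}, we obtain
\begin{equation}\label{upper}
\|\pP_+(\phi_L\bar v)\|_2=\|\pP_-c_L\|_2\le\|\pP_-a_L\|_2+o(1)\le\beta+o(1).
\end{equation}

We now bound the same quantity from below. By \eqref{top} and the distance formula for the essential norm, $\|H_{u_0}\|_\e\le\beta$ and $\|H_{u_0\bar v}\|_\e\le\beta$. Since $h_0\in\ker T_{u_0}$, Fact A provides a bounded right inverse $R$ of $T_{u_0}$. The vectors $\phi_L'=R\phi_L$ tend to zero weakly, and $\|\phi_L'\|_2\ge1$. As $v$ is analytic,
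\[ \pP_+(u_0\phi_L'\bar v)=\pP_+\big((T_{u_0}\phi_L')\bar v\big)=\pP_+(\phi_L\bar v). \]
Consequently,
\[ \|\pP_+(\phi_L\bar v)\|_2^2=\|\phi_L'\|_2^2-\|H_{u_0\bar v}\phi_L'\|_2^2\ge1-\beta^2-o(1). \]
Comparison with \eqref{upper} gives $1-\beta^2\le\beta^2$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $\Phi\in L^\infty(\M_{m,n})\setminus H^\infty$ and $1\le k\le N$. Let $Q\in\Omega_{k-1}$ and $E=\Phi-Q$. Consider the following statements.
\begin{enumerate}
\item $\sigma_k(\Phi)=t_0+\dots+t_{k-1}$.
\item There is $\Psi\in\cA_k$ with $\langle\Phi,\Psi\rangle=t_0+\dots+t_{k-1}$.
\item $s_j(E)=t_j$ on $\T$ for $j<k$, and there are an outer function $h$ with $\|h\|_2=1$, a function $\Theta$ of rank at most $k$ in the unit ball of $H^\infty(\M_{n,m})$, and a $k$-polar part $Y$ of $E$ such that
\begin{equation}\label{criterion}
\Theta Y=\bar z\,\frac{\bar h}{h}\,Y^*Y.
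\end{equation}
\end{enumerate}
Statements \emph{(2)} and \emph{(3)} are equivalent, and the functions $\Psi$ in \emph{(2)} are exactly the products $zh^2\Theta$ with $h,\Theta$ as in \emph{(3)}. Statement \emph{(1)} holds if and only if either \emph{(3)} holds or $\sigma_k^\e(\Phi)=\tau_k$. If
\[ \|H_\Phi\|_\e<\max\Big\{\frac{t_0+\dots+t_{k-1}}{k},\ \frac{t_0}{\sqrt2}\Big\}, \]
then all three statements are equivalent.
\end{thm}

\begin{proof}
Let $\Psi=zh^2\Theta\in\cA_k$, with $h$ outer and $\Theta$ in the unit ball of $H^\infty$. By \eqref{factor}, every non-zero element of $\cA_k$ has this form with $\|h\|_2\le1$. We have
\[ \re\langle\Phi,\Psi\rangle=\int|h|^2\re\trace\Big(E\,\frac{zh}{\bar h}\Theta\Big)\dm\le\int|h|^2\sum_{j<k}s_j(E)\dm\le\tau_k\|h\|_2^2. \]
Since $h\ne0$ almost everywhere and $\tau_k>0$, the left side equals $\tau_k$ if and only if $\|h\|_2=1$, $s_j(E)=t_j$ for $j<k$, and the contraction $(zh/\bar h)\Theta$ satisfies the condition of Lemma \ref{matrix}. That condition is \eqref{criterion}. This proves the first assertion.

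Next, $\sigma_k^\e(\Phi)\le\sigma_k(\Phi)\le\tau_k$. Thus (1) follows from (2), and also from $\sigma_k^\e(\Phi)=\tau_k$. Conversely, if (1) holds and $\sigma_k^\e(\Phi)<\tau_k$, then Theorem \ref{exist} gives (2). Under the hypothesis on the essential norm, Lemma \ref{sqrt2} excludes $\sigma_k^\e(\Phi)=\tau_k$.
\end{proof}

For admissible $\Phi$ and $k\le r$, the criterion becomes a scalar one. We call $\Theta\in H^\infty(\M_{n,m})$ \emph{primitive} if its entries have no non-constant common inner divisor. If $\Theta$ is primitive, $\psi\in L^1$ is scalar and $\psi\Theta\in H^1$, then $\psi\in H^1$. Indeed, $\psi$ is of bounded type, and its inner denominator divides every entry of $\Theta$.

\begin{thm}\label{index}
Let $\Phi$ be admissible, with superoptimal error $E$, and let $k\le r$. Then $\sigma_k(\Phi)=\tau_k$ if and only if some $k$-polar part of $E$ has the form
\[ Y=u\Theta^*, \]
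where $\Theta$ is primitive and $u$ is a scalar unimodular function such that $T_u$ is Fredholm with $\ind T_u>0$.

Suppose that this holds and that $t_{k-1}>t_k$, where $t_N=0$. Then $Y$ is unique, $u$ is unique up to a constant factor, and the $k$-extremal functions are exactly
\[ \Psi=|f|^2Y^*,\qquad f\in\ker T_u,\quad\|f\|_2=1. \]
\end{thm}

\begin{proof}
Suppose that $\sigma_k(\Phi)=\tau_k$. Since $\|H_\Phi\|_\e<t_{k-1}\le\tau_k/k$, statement (3) of Theorem \ref{main} holds. By Lemma \ref{matrix}, $Y^*=(zh/\bar h)\theta\Theta$, where $\theta$ is a scalar inner function and $\Theta$ is primitive. Put $u=\bar z\bar\theta\bar h/h$. Then $Y=u\Theta^*$ and $h\in\ker T_u$. Furthermore, $\trace(E\Theta)=\tau_ku$ and $\|\Theta\|_{\bS_1}=k$. Hence
\[ \tau_k\dist(u,H^\infty+C)\le k\dist(E,H^\infty+C)=k\|H_\Phi\|_\e<\tau_k. \]
By Fact A, $T_u$ is Fredholm with positive index.

Conversely, let $Y=u\Theta^*$ and let $f$ be a unit vector of $\ker T_u$. Then $uf=\bar z\bar g$ with $g\in H^2$. The function $|f|^2Y^*=zfg\Theta$ belongs to $\cA_k$, and its pairing with $E$ is $\tau_k$.

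Finally, let $t_{k-1}>t_k$, so that $Y$ is unique. If $u\Theta^*=u_1\Theta_1^*$ with $\Theta_1$ primitive, then both $u/u_1$ and its conjugate are in $H^\infty$, so $u/u_1$ is constant. By Theorem \ref{main} and Lemma \ref{matrix}, every $k$-extremal function is $|h|^2Y^*=|h|^2\bar u\Theta$ for an outer unit vector $h$. As $\Theta$ is primitive, $|h|^2\bar u\in H^1_0$. Thus $|h|^2\bar u=z\theta_1h^2$ with $\theta_1$ inner, which shows that $h\in\ker T_u$.
\end{proof}

For a rational matrix function $F$, let $\ord_\lambda F$ be the least order of vanishing at $\lambda$ among its non-zero entries. A pole counts as a zero of negative order.

\begin{cor}\label{rational}
In the setting of Theorem \ref{index}, suppose that $t_{k-1}>t_k$ and that the $k$-polar part $Y$ is rational. Let $F$ be the rational function equal to $Y^*$ on $\T$. Then $\sigma_k(\Phi)=\tau_k$ if and only if $\sum_{\lambda\in\D}\ord_\lambda F\ge1$.
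\end{cor}

\begin{proof}
With $\bar u=\prod_{\lambda\in\D}b_\lambda^{\ord_\lambda F}$, the function $uF$ is primitive, and $\ind T_u$ equals the sum in question.
\end{proof}

For the function $U$ of Example \ref{counter} and $k=2$, the sum is $0$. The next two examples show that both terms in \eqref{threshold} are sharp.

\begin{ex}
Let $\Phi=\varphi I$ be of size $k\times k$, with $\varphi$ as in Example \ref{bump}. The same tests give $\sigma_k(\Phi)=k$ and $t_0=1$. For every $Q\in\Omega_0$ this forces $\esssup s_j(\Phi-Q)=1$ for all $j<k$, so $\tau_k=k$. Here $\|H_\Phi\|_\e\le\tau_k/k$ and (1) holds. Statement (2) fails, because $\Phi$ vanishes on an arc.
\end{ex}

\begin{ex}\label{sharp}
\emph{There is an admissible $4\times4$ function with $\|H_\Phi\|_\e=t_0/\sqrt2$ and $\sigma_4(\Phi)=\tau_4$ that has no $4$-extremal function.} Adding zero rows and columns gives the same for every $k\ge4$.

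Let $\phi$ be a smooth real function on $\T$ that vanishes on an arc around $1$, and such that $\chi=e^{i\phi}$ is not constant. Then $\chi=\bar h/h$ for the bounded outer function $h=\exp((\tilde\phi-i\phi)/2)$, where $\tilde\phi$ is the harmonic conjugate of $\phi$. Put
\[ v=\frac1{\sqrt2}\binom{1}{B},\qquad G=\bar z\bar Bvv^*=\frac{\bar z}{2}\begin{pmatrix}\bar B&\bar B^2\\1&\bar B\end{pmatrix},\qquad\Phi=\begin{pmatrix}G&0\\0&\chi G\end{pmatrix}. \]
Let $x_0=v\oplus0$ and $x_1=0\oplus v$. Both $x_0$ and $hx_1$ lie in $\ker T_\Phi$. By Lemma \ref{vba}, $\Phi$ is very badly approximable, with superoptimal singular values $1,1,0,0$. The function $G-\bar ze_2e_1^*$ is $1/\sqrt2$ times a unitary-valued function, and $\chi$ is continuous. Hence $\|H_\Phi\|_\e\le1/\sqrt2$, and $\Phi$ is admissible. As $\lambda\to1$ along the zeros of $B$,
\[ \langle\Phi,zBp_\lambda I\rangle=\int(1+\chi)p_\lambda\dm\to2. \]
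Thus $\sigma_4(\Phi)=2=\tau_4$.

Suppose that $\Psi$ is $4$-extremal, and let $\rho=\|\Psi(\cdot)\|$. The function $\Phi$ is its own polar factor, so \eqref{criterion} gives
\[ \Psi x_0=zB\rho\,x_0,\qquad\Psi x_1=zB\rho\bar\chi\,x_1. \]
One coordinate of $v$ is a non-zero constant. Therefore $zB\rho$ and $zB\rho\bar\chi$ both belong to $H^1$. They agree on an arc, hence on all of $\T$, and so $\chi=1$. This is a contradiction. By Theorem \ref{main}, we must have $\|H_\Phi\|_\e=1/\sqrt2$.
\end{ex}

\section{How large is the smallest rank?}\label{order}

We first record what Section \ref{equality} says about $\kappa(\Phi)$.

\begin{cor}\label{kappa}
Let $\Phi$ be admissible, and let $Y$ be the polar factor of its superoptimal error. Then $\kappa(\Phi)$ is the least rank of a function $\Theta$ in the unit ball of $H^\infty$ that satisfies \eqref{criterion} for some outer $h\in H^2$. Moreover:
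\begin{enumerate}
\item $\kappa(\Phi)\ge r$, with equality if and only if $Y=u\Theta^*$ as in Theorem \ref{index};
\item if $r=1$, then $\kappa(\Phi)=1$;
\item if $\|H_\Phi\|_\e<\|H_\Phi\|/\sqrt2$, then $\kappa(\Phi)=\min\{k:\sigma_k(\Phi)=\tau_N\}$.
\end{enumerate}
\end{cor}

\begin{proof}
For $k<r$ we have $\sigma_k(\Phi)\le\tau_k<\tau_N$. For $k\ge r$ we have $\tau_k=\tau_N$, and $Y$ is the only $k$-polar part. Now apply Theorems \ref{main} and \ref{index}, recalling that $\sigma_1(\Phi)=t_0$.
\end{proof}

Thus, under the hypothesis in (3), the assumption in \cite[Theorem 4.13]{C} that an extremal function exists is superfluous. Example \ref{sharp} shows that it cannot be dropped for all admissible functions. The main result of this section is that the superoptimal singular values impose no restriction on $\kappa(\Phi)$ beyond Corollary \ref{kappa}.

\begin{thm}\label{allranks}
Let $2\le r\le k\le N$ and $t_0\ge\dots\ge t_{r-1}>0$. There is a rational very badly approximable $N\times N$ function $\Phi$ whose non-zero superoptimal singular values are $t_0,\dots,t_{r-1}$ and for which $\kappa(\Phi)=k$.
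\end{thm}

\begin{proof}
Put $q=k-r+2$, and choose distinct points $\lambda_1,\dots,\lambda_q\in\D$. Let
\[ \Delta=\diag(b_{\lambda_1},\dots,b_{\lambda_q}),\qquad\xi=q^{-1/2}(1,\dots,1)^t,\qquad D=t_1I+(t_0-t_1)\xi\xi^*. \]
Let $\Pi(\zeta)$ be the orthogonal projection onto $\spn\{\xi,\Delta(\zeta)\xi\}$. Apart from finitely many points, $\Pi$ has rank $2$ and agrees with a bounded rational function. It commutes with $D$. Define
\[ \Phi=\bar z\diag(\Delta^*\Pi D,\ t_2,\dots,t_{r-1},\ 0,\dots,0), \]
with $N-k$ zeros at the end. The first block sends $\xi$ to $t_0\bar z\Delta^*\xi$ and $D^{-1}\Delta\xi$ to $\bar z\xi$, and both images lie in $H^2_-$. Lemma \ref{vba}, applied to these two vectors and to $e_{q+1},\dots,e_k$, shows that $\Phi$ is very badly approximable with the required $t_j$. The function $z\diag(\Delta,I_{r-2},0)$ has rank $k$ and attains $\tau_N$. Hence $\kappa(\Phi)\le k$.

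Now let $\Psi\in\cA_N$ be any function that attains $\tau_N$, and put $\rho=\|\Psi(\cdot)\|$. The polar factor of $\Phi$ is $Y=\bar z\diag(\Delta^*\Pi,I_{r-2},0)$, and $\Psi Y=\rho Y^*Y$ by Theorem \ref{main}. Let $F\in H^1$ be the upper left $q\times q$ block of $\bar z\Psi$. Applying this identity to $\Delta\xi$ and to $\xi$, we get
\[ F\xi=\rho\Delta\xi,\qquad F\Delta^*\xi=\rho\xi. \]
The first equation shows that $\rho b_{\lambda_1}$ and $\rho b_{\lambda_2}$ lie in $H^1$. Hence the real function $\rho$ lies in $H^1$, and so $\rho=1$. Taking residues in the second equation, we see that the $j$th column of $F$ vanishes at $\lambda_j$. Therefore $\Gamma=F\Delta^*$ belongs to the unit ball of $H^\infty$, and $\Gamma\Delta\xi=\Delta\xi$ throughout $\D$.

Fix $\lambda\in\D$ and put $x=\Delta(\lambda)\xi$. The analytic function $x^*\Gamma x$ is bounded by $\|x\|^2$ and takes this value at $\lambda$. So it is constant, and $\Gamma x=x$ identically. The functions $b_{\lambda_j}$ are linearly independent, so these vectors $x$ span $\C^q$. Thus $\Gamma=I$ and $F=\Delta$.

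The contraction $\bar z\Psi$ therefore has the unitary block $\Delta$, and it fixes $e_{q+1},\dots,e_k$. It is isometric on $\spn\{e_1,\dots,e_k\}$, and so $\rank\Psi\ge k$.
\end{proof}

The value $\kappa(\Phi)=\infty$ also occurs for all such $t_j$, by Theorem \ref{range} below. Note also that, for the functions just constructed, equality in \eqref{Peller} holds at $k$ but fails at $r,\dots,k-1$.

\section{An exact formula, and the size of the gap}\label{formula}

In passing from \eqref{vN} to \eqref{Peller}, each $\nu_j(\Psi)$ is replaced by $1$. We show that this step accounts for the whole gap.

\begin{thm}\label{exact}
Let $\Phi\in L^\infty(\M_{m,n})$ and $1\le k\le N$. If $k\ge2$, assume that $t_{k-2}>\|H_\Phi\|_\e$. Then $\Omega_{k-1}\ne\emptyset$ and
\begin{equation}\label{dual}
t_{k-1}=\sup\frac{\re\langle\Phi,\Psi\rangle-\sum_{j<k-1}t_j\nu_j(\Psi)}{\nu_{k-1}(\Psi)},
\end{equation}
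where the supremum is over all $\Psi\in H^1_0(\M_{n,m})$ of rank $k$. Equivalently,
\[ t_0+\dots+t_{k-1}=\sup\Big\{\re\langle\Phi,\Psi\rangle-\sum_{j<k-1}t_j\big(\nu_j(\Psi)-1\big)\Big\}, \]
where the supremum is over those $\Psi\in H^1_0$ of rank $k$ with $\nu_{k-1}(\Psi)=1$.
\end{thm}

\begin{proof}
We use induction on $k$. For $k=1$, the statement is the identity $\sigma_1(\Phi)=t_0$ together with the existence of best approximants. Let $k\ge2$, and apply Fact B. The function $\Phi_1$ satisfies the hypothesis with $k-1$ in place of $k$. Hence $\Omega_{k-1}(\Phi)\ne\emptyset$, and \eqref{vN} shows that the supremum in \eqref{dual} is at most $t_{k-1}$.

For the reverse inequality, let $\Psi_1\in H^1_0(\M_{n-1,m-1})$ have rank $k-1$. Choose $H^\infty$ functions $X',Z'$ with $X'X=I$ and $Z'Z=I$. Put
\[ \Psi'=(X')^t\Psi_1Z',\qquad\psi=z\vartheta h_0^2,\qquad\Psi_M=M\psi\,vw^t+\Psi'\quad(M>0). \]
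Then $\Psi_M\in H^1_0$ and $\rank\Psi_M\le k$. Also $u_0\psi=|\psi|$, and
\[ V^*\Psi_MW^*=\begin{pmatrix}M\psi+a&b\\c&\Psi_1\end{pmatrix}, \]
where the integrable functions $a,b,c$ do not depend on $M$. By \eqref{thematic},
\begin{equation}\label{pairing}
\langle\Phi,\Psi_M\rangle=t_0\int\big(M|\psi|+u_0a\big)\dm+\langle\Phi_1,\Psi_1\rangle.
\end{equation}

Fix a point of $\T$ where $\psi\ne0$, put $\alpha=M\psi+a$, and let $M\to\infty$. In the factorization
\[ \begin{pmatrix}\alpha&b\\c&\Psi_1\end{pmatrix}=\begin{pmatrix}1&0\\c/\alpha&I\end{pmatrix}\begin{pmatrix}\alpha&0\\0&\Psi_1-cb/\alpha\end{pmatrix}\begin{pmatrix}1&b/\alpha\\0&I\end{pmatrix}, \]
the first and last factors tend to the identity. Thus $s_j(\Psi_M)\to s_{j-1}(\Psi_1)$ for $j\ge1$. Comparing Hilbert--Schmidt norms, we get $s_0(\Psi_M)^2=|\alpha|^2+O(1)$, and so
\[ s_0(\Psi_M)-M|\psi|\to\re(u_0a). \]
The quantities $|s_0(\Psi_M)-M|\psi||$ and $s_j(\Psi_M)$, $j\ge1$, are all bounded by the integrable function $\|\Psi'\|$. Dominated convergence and \eqref{pairing} now give
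\[ \re\langle\Phi,\Psi_M\rangle-t_0\nu_0(\Psi_M)\to\re\langle\Phi_1,\Psi_1\rangle,\qquad\nu_j(\Psi_M)\to\nu_{j-1}(\Psi_1)\quad(j\ge1). \]
In particular, $\Psi_M$ has rank $k$ for large $M$, and the quotient in \eqref{dual} for $(\Phi,\Psi_M)$ tends to the corresponding quotient for $(\Phi_1,\Psi_1)$. By the induction hypothesis, the supremum of the latter is $t_{k-2}(\Phi_1)=t_{k-1}(\Phi)$.
\end{proof}

In \cite{CLY}, each superoptimal singular value of a function in $H^\infty+C$ is obtained as the norm of an operator built from the preceding Schmidt vectors and approximants. Formula \eqref{dual} uses only $\Phi$ and the preceding numbers $t_j$. It has the following consequences.

\begin{cor}\label{admissible}
Let $\Phi\in L^\infty(\M_{m,n})\setminus H^\infty$.
\begin{enumerate}
\item Compute numbers $d_0,d_1,\dots$ successively from the right side of \eqref{dual}, using $d_j$ in place of $t_j$. Stop at $d_{N-1}$ or at the first $d_j\le\|H_\Phi\|_\e$. Then $\Phi$ is admissible if and only if the last number is zero or exceeds $\|H_\Phi\|_\e$. In that case the non-zero $d_j$ are the non-zero superoptimal singular values.
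\item If $\Phi$ is admissible, then $(t_0,\dots,t_{N-1})$ is the lexicographically least non-negative sequence $(c_j)$ such that $|\langle\Phi,\Psi\rangle|\le\sum_jc_j\nu_j(\Psi)$ for all $\Psi\in H^1_0$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{exact} and induction, $d_j=t_j$ and $\Omega_j\ne\emptyset$ for every $j$ that is computed. This gives (1). In (2), the sequence $(t_j)$ has the stated property by \eqref{vN}. If $(c_j)$ has it too, and $c_j=t_j$ for $j<k-1$, then $c_{k-1}\ge t_{k-1}$. This follows from \eqref{dual} when $k\le r$, and it is trivial when $k>r$.
\end{proof}

\begin{ex}
The hypothesis of Theorem \ref{exact} cannot be omitted. Let $\Phi=\bar B\diag(1,0)$ on the right half of $\T$, and $\Phi=\frac12\bar BI$ on the left half. Testing against $Bp_\lambda e_1e_1^*$ gives $t_0=1$. Since $\|\Phi\|_{L^\infty(\bS_1)}=1$, the right side of \eqref{dual} is at most $0$ for $k=2$.

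On the other hand, let $Q\in\Omega_0$. The $H^\infty$ function $\det(\frac12I-BQ)$ equals $1/4$ at the zeros of $B$. On the left half of $\T$, its modulus is at most $s_1(\Phi-Q)$. Taking Poisson integrals at zeros of $B$ that tend to $-1$, we obtain $t_1\ge1/4$.
\end{ex}

It remains to ask how far \eqref{Peller} can be from equality. The construction below uses the familiar product form of a unitary Hessenberg matrix. It exploits the discontinuity of the superoptimal singular values, whose continuity properties are studied in \cite{PY2}.

\begin{thm}\label{range}
Let $2\le k\le N$ and $t_0\ge\dots\ge t_{N-1}\ge0$, with $t_1>0$. The set of values of $\sigma_k(\Phi)$, over all admissible $\Phi$ with these superoptimal singular values, is exactly
\[ (t_0,\ t_0+\dots+t_{k-1}]. \]
Each value is taken by a very badly approximable trigonometric polynomial.
\end{thm}

\begin{proof}
The upper bound is \eqref{Peller}. Since $t_1>0$, Theorem \ref{exact} provides $\Psi$ of rank $2$ with $\re\langle\Phi,\Psi\rangle>t_0\|\Psi\|_{L^1}$. Hence $\sigma_k(\Phi)\ge\sigma_2(\Phi)>t_0$.

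We construct $r\times r$ examples, to be padded with zeros. Let $0\le\varepsilon\le1$ and $c=\sqrt{1-\varepsilon^2}$. For $1\le j<r$, let $G_j$ act on coordinates $j$ and $j+1$ by the unitary matrix
\[ \begin{pmatrix}\varepsilon&c\bar z\\-cz&\varepsilon\end{pmatrix}, \]
and as the identity on the other coordinates. Put
\[ D=\diag(t_{r-1},\dots,t_1,t_0),\qquad E_\varepsilon=\bar zG_1G_2\cdots G_{r-1}D. \]

Suppose that $\varepsilon>0$. Let $g_r=e_r$, and let $g_l=G_{r-1}^*\cdots G_l^*e_l$ for $l<r$. Since $G_j^*e_j=\varepsilon e_j+cze_{j+1}$, the function $g_l$ is analytic, takes values in $\spn\{e_l,\dots,e_r\}$, and has a non-zero constant $l$th coordinate. Since $G_je_{j+1}=c\bar ze_j+\varepsilon e_{j+1}$, we also have
\[ E_\varepsilon D^{-1}g_l=\bar zG_1\cdots G_{l-1}e_l\in H^2_-. \]
Now $E_\varepsilon^*E_\varepsilon=D^2$, so Lemma \ref{vba} applies with $f_j=D^{-1}g_{r-j}$ and $x_j=e_{r-j}$. Thus $E_\varepsilon$ is very badly approximable and has the prescribed superoptimal singular values.

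At $\varepsilon=1$ we have $E_1=\bar zD$, and $\sigma_k(E_1)=\tau_k$. At $\varepsilon=0$, the function $E_0-t_0\bar z^re_1e_r^*$ is constant, so $\sigma_k(E_0)=t_0$. Finally, $\sigma_k$ is a continuous seminorm on $L^\infty$. By the intermediate value theorem, every number in $(t_0,\tau_k]$ equals $\sigma_k(E_\varepsilon)$ for some $\varepsilon>0$.
\end{proof}

\begin{thebibliography}{CLY}

\bibitem[BNP]{BNP} L.~Baratchart, F.~L.~Nazarov and V.~V.~Peller, \emph{Analytic approximation of matrix functions in $L^p$}, J. Approx. Theory \textbf{158} (2009), 242--278.

\bibitem[CLY]{CLY} D.~Chiotis, Z.~A.~Lykova and N.~J.~Young, \emph{Exterior products of operators and superoptimal analytic approximation}, arXiv:2004.06415.

\bibitem[C]{C} A.~A.~Condori, \emph{On the sum of superoptimal singular values}, J. Funct. Anal. \textbf{257} (2009), 659--682. Statements and numbering are quoted from the preprint, arXiv:0810.3425.

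\bibitem[G]{G} J.~B.~Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem[Pe1]{Pe1} V.~V.~Peller, \emph{Hankel Operators and Their Applications}, Springer, 2003.

\bibitem[Pe2]{Pe2} V.~V.~Peller, \emph{Analytic approximation of matrix functions and dual extremal functions}, Proc. Amer. Math. Soc. \textbf{137} (2009), 205--210.

\bibitem[PT1]{PT1} V.~V.~Peller and S.~R.~Treil, \emph{Approximation by analytic matrix functions: the four block problem}, J. Funct. Anal. \textbf{148} (1997), 191--228.

\bibitem[PT2]{PT2} V.~V.~Peller and S.~R.~Treil, \emph{Very badly approximable matrix functions}, Selecta Math. \textbf{11} (2005), 127--154.

\bibitem[PY1]{PY1} V.~V.~Peller and N.~J.~Young, \emph{Superoptimal analytic approximations of matrix functions}, J. Funct. Anal. \textbf{120} (1994), 300--343.

\bibitem[PY2]{PY2} V.~V.~Peller and N.~J.~Young, \emph{Continuity properties of best analytic approximation}, J. Reine Angew. Math. \textbf{483} (1997), 1--22.

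\end{thebibliography}

\end{document}
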